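\documentclass[11pt]{article}
\usepackage{geometry, enumerate, amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}

\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem*{Main}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ques}[equation]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}

\title{The Critical Type of Entire Functions with Concordant Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An entire function is concordant of order $k$ if its values at any $k+1$ nonnegative integers can be interpolated by a polynomial in $\Z[z]$. Equivalently, it takes integer values on the $(k+1)\times(k+1)$ integer matrices with distinct nonnegative integer eigenvalues. By theorems of Perelli--Zannier and Pila, such a function agrees on $\N$ with a polynomial if its exponential type is less than $\log(1+e^{H_k})$, where $H_k=1+\frac12+\cdots+\frac1k$. We determine the best possible bound for every $k\geq1$. It is the radius $\theta$ for which the set $\{e^w : |w|\leq\theta\}$ has logarithmic capacity $e^{H_k}$, and it is always larger than the known bound. More generally, we find the critical type when $f,f',\ldots,f^{(s-1)}$ are all concordant of order $k$.

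\medskip
\noindent MSC Primary 30D15 Secondary 13F20, 11J91, 12H25
\end{abstract}

\section{Introduction}

The exponential type of an entire function $f$ is $\tau(f)=\limsup_{r\to\infty}r^{-1}\log\max_{|z|=r}|f(z)|$. Let $\N=\{0,1,2,\ldots\}$. P\'olya \cite{Pol} proved that if $f(\N)\subseteq\Z$ and $\tau(f)<\log 2$, then $f$ is a polynomial, and $2^z$ shows that the constant is sharp. Pisot \cite{Pis} used logarithmic capacity to describe all integer-valued functions of type less than $0.843\ldots$. Gel'fond \cite{Gel} raised P\'olya's bound for functions whose first few derivatives are integer-valued too; for later improvements see \cite{BunZud} and the survey \cite{Wal}.

Another way to strengthen P\'olya's hypothesis is to ask that $f$ take integer values on matrices. The $2\times2$ triangular matrices with distinct diagonal entries in $\N$ impose the congruences $f(m)\equiv f(n)$ mod $(m-n)$, which $2^z$ does not satisfy. Larger matrices impose conditions on higher divided differences (compare \cite{EFJ} for polynomials). For $s=1$, the following notion is the one studied in \cite{PilRV,Pil}.

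\begin{Def}\label{def}
Let $k,s\geq1$. A sequence $a:\N\to\Z$ is \textit{$k$-concordant} if, on each subset of $\N$ with at most $k+1$ elements, it agrees with some polynomial in $\Z[z]$. An entire function $f$ is \textit{$(s,k)$-concordant} if the restrictions to $\N$ of $f,f',\ldots,f^{(s-1)}$ are all $k$-concordant.
\end{Def}

By Newton's interpolation formula, $a$ is $k$-concordant exactly when its divided differences of order at most $k$ at distinct nodes are integers. The $k$-concordant sequences form a ring that contains $\Z[z]$ and is stable under the shift $z\mapsto z+1$.

Put $H_k=1+\frac12+\cdots+\frac1k$. Perelli and Zannier \cite{PZ1} showed that a $(1,1)$-concordant function of type less than $\log(1+e)$ is a polynomial; they needed only the congruences modulo primes. Pila \cite{Pil} obtained the bound $\log(1+e^{H_k})$ for order $k$, with the conclusion that $f$ agrees on $\N$ with a polynomial. He also treated the problem in which $\N$ is replaced by a geometric progression, and there he constructed a smallest transcendental function. On $\N$ no matching example was found, and to our knowledge the best constant has remained unknown for every $k$.

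We determine this constant for all $k$, and also for all $s$. Above the critical type there are uncountably many concordant functions, and below it every concordant function is polynomial on $\N$. Thus, unlike in P\'olya's setting, there are no isolated examples such as $2^z$. Our argument needs $k\geq1$, and it does not settle Gel'fond's problem, in which no congruences are imposed.

Section \ref{construction} defines the critical type and states the main result (Theorem \ref{main}). It then estimates an extremal problem for functions with multiple zeros (Proposition \ref{extremal}) and uses the estimate to construct examples. Section \ref{recurrences} treats functions below the critical type. Their values satisfy a linear recurrence (Proposition \ref{holonomic}), and a computation modulo $p^2$ with a local exponent of the associated differential equation forces them to be polynomial (Proposition \ref{Gprop}). In Section \ref{matrices} we translate the theorem into a statement about integer matrices (Corollary \ref{matrixcor}) and compare our constant with the earlier ones (Proposition \ref{size}).

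\section{The Critical Type and Construction of Concordant Functions}\label{construction}

We refer to \cite{Boa} for functions of exponential type and to \cite{Ran} for potential theory. Throughout, $C$ denotes a positive constant that may change from line to line.

\begin{Not}\label{notation}
For $\rho>0$, let $E_\rho=\{e^w : |w|\leq\rho\}$, and let $c(\rho)$ be the logarithmic capacity of $E_\rho$. The sets $E_\rho$ are continua that vary continuously with $\rho$, and each lies in the interior of the larger ones. So, $c$ is continuous and increases strictly from $0$ to $\infty$. We define $\theta_{s,k}$ by
\begin{equation*}
c(\theta_{s,k}/s)^s=e^{H_k}.
\end{equation*}
For an entire function $f$ and $\theta>0$, we write $\|f\|_\theta=\sup_z|f(z)|e^{-\theta|z|}$.
\end{Not}

\begin{Thm}\label{main}
Let $s,k\geq1$.
\begin{enumerate}[(1)]
\item If $f$ is $(s,k)$-concordant and $\tau(f)<\theta_{s,k}$, then each of $f,f',\ldots,f^{(s-1)}$ agrees on $\N$ with a polynomial.
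\item If $\theta>\theta_{s,k}$, then the $(s,k)$-concordant functions of type at most $\theta$ have uncountably many different restrictions to $\N$. When $\theta_{s,k}<\pi s$, this is also true for $\theta=\theta_{s,k}$.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{Carlson}
If $\tau(f)<\pi$ in part (1), then $f$ itself is a polynomial, by Carlson's theorem. In general only the restriction to $\N$ can be controlled, since $\sin\pi z$ is $(1,k)$-concordant for every $k$.
\end{Rem}

We prove part (2) in this section and part (1) in the next. Both rest on a comparison of two quantities attached to a function that vanishes at $0,\ldots,n-1$: an integer that must divide its next value, and the largest size that this value can have. The first quantity is
\begin{equation*}
L_k(n)=\prod_{i=1}^k\operatorname{lcm}(1,2,\ldots,\lfloor n/i\rfloor),
\end{equation*}
where an empty lcm equals $1$. The exponent of a prime $p$ in $L_k(n)$ is $\sum_{e\geq1}\min(k,\lfloor n/p^e\rfloor)$. Hence, $L_k(n)$ is the lcm of all products of at most $k$ distinct integers from $[1,n]$. By the prime number theorem,
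\begin{equation}\label{PNT}
\log L_k(n)=H_kn+o(n).
\end{equation}
The next lemma is known (see \cite{Hal} for $k=1$, and \cite{PilRV,Bha}), but its proof is short.

\begin{Lem}\label{binomial}
Let $a:\N\to\Z$, and write $a(z)=\sum_{n\geq0}b_n\binom zn$.
\begin{enumerate}[(1)]
\item If $a$ is $k$-concordant and vanishes at $0,\ldots,n-1$, then $L_k(n)$ divides $a(n)$.
\item The sequence $a$ is $k$-concordant if and only if $L_k(n)$ divides $b_n$ for all $n$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $j_1,\ldots,j_r\in[1,n]$ be distinct, with $r\leq k$. The divided difference of $a$ at $n,n-j_1,\ldots,n-j_r$ is $a(n)/(j_1\cdots j_r)$, and it is an integer.

(2) For integers $t$ and $z_0$, Vandermonde's identity gives
\begin{equation*}
\frac{\binom{z-t}{n}-\binom{z_0-t}{n}}{z-z_0}=\sum_{j=1}^n\frac1j\binom{z_0-t}{n-j}\binom{z-z_0-1}{j-1}.
\end{equation*}
By induction on $r$, each divided difference of order $r$ of $\binom{z-t}{n}$ at distinct integers is a $\Z$-linear combination of numbers $1/(j_1\cdots j_r)$ with $n\geq j_1>\cdots>j_r\geq1$. So, $L_k(n)\binom zn$ is $k$-concordant, and the condition is sufficient. For necessity, use induction on $n$ and apply (1) to $a(z)-\sum_{m<n}b_m\binom zm$.
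\end{proof}

We turn to the second quantity, starting with simple zeros. The appearance of capacity here goes back to \cite{Pis}.

\begin{Lem}\label{simple}
Let $\rho>0$. The constants $C$ below do not depend on $N\in\N$ or on $g$.
\begin{enumerate}[(1)]
\item Let $c_1>c(\rho)$. If $g$ is entire and vanishes at $0,\ldots,N-1$, then $|g(N)|\leq Cc_1^N\|g\|_\rho$.
\item Let $\rho'>\rho$. There are $c_2>c(\rho)$ and entire functions $g_N$, vanishing at $0,\ldots,N-1$, such that $g_N(N)=1$ and $\|g_N\|_{\rho'}\leq Cc_2^{-N}$. The same functions $g_N$ serve for all $\rho'$ with $\rho<\rho'<\pi$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Assume $\|g\|_\rho<\infty$, and choose $\rho_1>\rho$ with $c(\rho_1)<c_1$. The Borel transform $B$ of $g$ satisfies $|B(w)|\leq\|g\|_\rho/(|w|-\rho)$ for $|w|>\rho$, and $g(z)=\frac1{2\pi i}\int_{|w|=\rho_1}e^{zw}B(w)\,dw$. Therefore, for every monic polynomial $T$ of degree $N$,
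\begin{equation*}
g(N)=\frac1{2\pi i}\int_{|w|=\rho_1}T(e^w)B(w)\,dw.
\end{equation*}
Take $T$ to be the Chebyshev polynomial of $E_{\rho_1}$. Its maximum on that set is $c(\rho_1)^Ne^{o(N)}$.

(2) By decreasing $\rho'$, we may assume that $\rho'\neq\pi$. If $\rho'<\pi$, let $\gamma$ be the circle $|w|=\rho'$. If $\rho'>\pi$, let $\gamma$ be the arc $w=\sqrt{\rho'^2-\varphi^2}+i\varphi$, $-\pi\leq\varphi\leq\pi$. In both cases, $\Gamma=\exp(\gamma)$ is a Jordan curve with $E_\rho$ in its interior. In the first case this holds because $\exp$ is injective on $|w|<\pi$. In the second, it holds because a point $x\in E_\rho$ with argument $\varphi\in[-\pi,\pi]$ has $\log|x|\leq\sqrt{\rho^2-\varphi^2}$.

Let $\Phi(x)=x/c(\rho)+O(1)$ map the unbounded component of the complement of $E_\rho$ conformally onto the exterior of the unit disc. Define
\begin{equation*}
g_N(z)=\frac1{2\pi i}\int_\gamma e^{(z+1)w}\big(c(\rho)\Phi(e^w)\big)^{-N-1}\,dw.
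\end{equation*}
For $n\in\N$, the substitution $x=e^w$ shows that $g_N(n)$ is the coefficient of $x^{-n-1}$ in $(c(\rho)\Phi(x))^{-N-1}=x^{-N-1}+\cdots$. This gives the required values. The norm estimate holds with $c_2=c(\rho)\min_\Gamma|\Phi|>c(\rho)$. For $\rho<\rho'<\pi$, the integral is independent of $\rho'$ by Cauchy's theorem.
\end{proof}

Next we allow multiple zeros. The idea is that a zero of order $s$ can be spread out into $s$ equally spaced simple zeros at a negligible cost. Write $N\in\N$ as $N=sn+\sigma$ with $0\leq\sigma<s$. We say that an entire function $F$ \textit{vanishes below $N$} if $F^{(\nu)}(m)=0$ whenever $m\in\N$, $0\leq\nu<s$ and $sm+\nu<N$.

\begin{Prop}\label{extremal}
Let $\theta>0$. The constants $C$ below do not depend on $N=sn+\sigma$ or on $F$.
\begin{enumerate}[(1)]
\item Let $c_1>c(\theta/s)$. If $F$ vanishes below $N$, then $|F^{(\sigma)}(n)|\leq Cc_1^N\|F\|_\theta$.
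\item Let $\theta'>\theta$. There are $c_2>c(\theta/s)$ and entire functions $F_N$, real on the real axis, such that $F_N$ vanishes below $N$, $F_N^{(\sigma)}(n)=1$, and $\|F_N\|_{\theta'}\leq Cc_2^{-N}$. The same functions $F_N$ serve for all $\theta'$ with $\theta<\theta'<\pi s$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let
\begin{equation*}
P(z)=\prod_{j=0}^{N-1}\big(z-\lfloor j/s\rfloor\big)\quad\text{and}\quad Q(z)=\prod_{j=0}^{N-1}\Big(z-\frac{j-\sigma}{s}\Big).
\end{equation*}
A function $F$ vanishes below $N$ exactly when $F=hP$ with $h$ entire. In that case, define $g$ by $g(sz+\sigma)=h(z)Q(z)$. Then $F\mapsto g$ is a linear bijection onto the space of entire functions vanishing at $0,\ldots,N-1$. We have $F^{(\sigma)}(n)=\sigma!\,n!^sh(n)$ and $g(N)=N!\,s^{-N}h(n)$. By Stirling's formula, the ratio $\sigma!\,n!^ss^N/N!$ lies between $(N+2)^{-C}$ and $(N+2)^C$.

We claim that, for each fixed $t>0$, the norms $\|F\|_t$ and $\|g\|_{t/s}$ also differ by a factor of at most $(N+2)^C$. Since $\|g\|_{t/s}$ and $\|hQ\|_t$ differ by a factor of at most $e^t$, it is enough to compare $hP$ with $hQ$. Let $U$ be the set of points at distance less than $1$ from the segment $[-1,n]$. The $j$th zeros of $P$ and $Q$ lie on this segment and differ by less than $1$. Each polynomial has at most $s$ zeros in any half-open interval of length $1$. So, for $z\notin U$,
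\begin{equation*}
\Big|\frac{Q(z)}{P(z)}\Big|\leq\prod_{j=0}^{N-1}\Big(1+\frac1{|z-\lfloor j/s\rfloor|}\Big)\leq\exp\big(C\log(N+2)\big),
\end{equation*}
and the same bound holds for $P/Q$. This gives the comparison outside $U$. On the boundary of $U$ we have $|z|\leq\operatorname{Re}z+5$. The maximum principle, applied to $h(z)Q(z)e^{-tz}$ and to $h(z)P(z)e^{-tz}$, now gives the comparison inside $U$.

Both parts follow from Lemma \ref{simple} with $\rho=\theta/s$, since powers of $N+2$ are absorbed by slight changes in $c_1$ and $c_2$. To make $F_N$ real, replace it with $\frac12\big(F_N(z)+\overline{F_N(\bar z)}\big)$.
\end{proof}

The examples are now produced by successive rounding, a device used for sequences by Hall \cite{Hal}.

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $\theta>\theta_{s,k}$. Take $F_N$ and $c_2$ from Proposition \ref{extremal} (2), applied to the pair $\theta_{s,k}<\theta$. Then $c_2^s>e^{H_k}$. By \eqref{PNT}, a series
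\begin{equation*}
f=\sum_{N\geq0}\lambda_NF_N,\qquad |\lambda_N|\leq L_k(\lfloor N/s\rfloor),
\end{equation*}
converges in the norm $\|\cdot\|_\theta$. Its sum is entire and has type at most $\theta$.

We choose the real numbers $\lambda_N$ in order. For $N=sn+\sigma$, we have
\begin{equation*}
f^{(\sigma)}(n)=\lambda_N+\sum_{M<N}\lambda_MF_M^{(\sigma)}(n).
\end{equation*}
Once the integers $f^{(\sigma)}(0),\ldots,f^{(\sigma)}(n-1)$ are fixed, the $n$th condition of Lemma \ref{binomial} (2) says that $f^{(\sigma)}(n)$ lies in a prescribed residue class modulo $L_k(n)$. At least two values of $\lambda_N$ in $[-L_k(n),L_k(n)]$ achieve this. Every sequence of such choices yields an $(s,k)$-concordant function. There are two choices for $f(n)$ at each $n$, so uncountably many restrictions to $\N$ arise.

If $\theta_{s,k}<\pi s$, then the $F_N$, and hence the functions $f$, can be taken to be the same for all $\theta\in(\theta_{s,k},\pi s)$. So, these functions have type at most $\theta_{s,k}$.
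\end{proof}

\section{Recurrences and Reduction Modulo Primes}\label{recurrences}

A sequence $a$ is \textit{$P$-recursive} if it satisfies a relation $\sum_ip_i(n)a(n+i)=0$ with polynomials $p_i$ that are not all zero. Equivalently, its generating series is \textit{$D$-finite}, i.e.\ it satisfies a nonzero linear differential equation with polynomial coefficients. The standard closure properties can be found in \cite{Sta}.

Perelli and Zannier \cite{PZ2} proved that a $1$-concordant sequence with $\limsup|a(n)|^{1/n}<e$ is $P$-recursive. The growth of the values alone is not enough for us, because $\theta_{s,k}>H_k$ when $s=1$. We follow their plan, with Proposition \ref{extremal} taking the place of the growth bound.

\begin{Prop}\label{holonomic}
If $f$ is $(s,k)$-concordant and $\tau(f)<\theta_{s,k}$, then the restrictions to $\N$ of $f,f',\ldots,f^{(s-1)}$ are $P$-recursive.
\end{Prop}
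\begin{proof}
Choose $\theta$ with $\tau(f)<\theta<\theta_{s,k}$. Then choose $c_1>c(\theta/s)$ and a positive integer $m$ such that
\begin{equation}\label{margin}
s\log c_1+4\theta/m<H_k.
\end{equation}
Let $J=sm(m+1)$, and let $I$ be a large integer. The constants below are independent of $I$. Consider
\begin{equation*}
F(z)=\sum_{i=0}^{I-1}\sum_{j=0}^{J-1}x_{ij}\,z^jf(z+i),\qquad x_{ij}\in\Z.
\end{equation*}
By Leibniz's rule, $F$ is $(s,k)$-concordant. Also, $\|z^jf(z+i)\|_\theta\leq Ce^{\theta I}$ for the indices that occur.

The conditions $F^{(\sigma)}(n)=0$, for $\sigma<s$ and $n<mI$, are $smI$ linear equations in $sm(m+1)I$ unknowns. Their coefficients are integers, of absolute value at most $Ce^{\theta(m+1)I}$ by Cauchy's inequality. The Dirichlet exponent of the system is $1/m$, so Siegel's lemma gives a nonzero solution with $|x_{ij}|\leq CIe^{2\theta I}$. For this solution, $\|F\|_\theta\leq Ce^{4\theta I}$.

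Suppose that $F$ vanishes below $N=sn+\sigma$, where $n\geq mI$. By Proposition \ref{extremal} (1),
\begin{equation*}
|F^{(\sigma)}(n)|\leq Cc_1^{sn}e^{4\theta n/m}.
\end{equation*}
If $I$ is large enough, this is less than $L_k(n)$, by \eqref{PNT} and \eqref{margin}. But $L_k(n)$ divides $F^{(\sigma)}(n)$ by Lemma \ref{binomial} (1). Hence, $F^{(\sigma)}(n)=0$. By induction, $F^{(\sigma)}$ vanishes on $\N$ for every $\sigma<s$.

Put $p_i(z)=\sum_jx_{ij}z^j$. The case $\sigma=0$ is a recurrence for $f$. For $\sigma>0$, Leibniz's rule expresses $\sum_ip_i(n)f^{(\sigma)}(n+i)$ through shifts of lower derivatives with polynomial coefficients. By induction on $\sigma$, this sequence is $P$-recursive. A product of nonzero recurrence operators is nonzero, so $f^{(\sigma)}(n)$ is $P$-recursive too.
\end{proof}

It remains to rule out nonpolynomial $P$-recursive sequences. The next statement was proved for algebraic series by Zannier \cite{Zan} and by Delaygue and Rivoal \cite{DelRiv}, and the general case is asked about in \cite{DelRiv}. As in the algebraic case treated there, we will bound the degrees of the reductions independently of $p$.

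\begin{Prop}\label{Gprop}
Let $G\in\Z[[u]]$ be $D$-finite with positive radius of convergence. Assume that, for every prime $p$, the reduction of $G$ modulo $p$ is a polynomial of degree less than $p$. Then $G$ is a polynomial.
\end{Prop}

Such a series is a $G$-function. We need two facts about its differential equation; expositions are given in \cite{And,DGS}.

\begin{Thm}\label{CK}
Let $G\in\Z[[u]]$ be nonzero and $D$-finite, with positive radius of convergence. Let $r$ be the order of its minimal differential equation over $\Q(u)$, and write $G^{(j)}/j!=\sum_{i<r}A_{ji}G^{(i)}$ with $A_{ji}\in\Q(u)$.
\begin{enumerate}[(1)]
\item \emph{(D.\,V. and G.\,V. Chudnovsky \cite{Chu})} There are a nonzero $T\in\Z[u]$ and positive integers $q_m\leq C^m$, for $m\geq1$, such that $q_mT^jA_{ji}\in\Z[u]$ for all $j\leq m$ and $i<r$.
\item \emph{(\cite{Chu} and Katz \cite{Kat}; see \cite{And})} The minimal equation is Fuchsian with rational exponents. In particular, this holds at $\infty$.
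\end{enumerate}
\end{Thm}

The differential equation shows easily that the degree of $G$ mod $p$ is congruent modulo $p$ to one of finitely many rational numbers. That is useless for a degree less than $p$, and we need a congruence modulo $p^2$. We get it by evaluating the integer-valued polynomial $\binom Xp$, which detects the second $p$-adic digit of its argument, at the residue matrix of the equation. This is a finite form of the passage to a Frobenius antecedent in the theory of Christol and Dwork (see \cite{DGS}).

\begin{Not}\label{Dnotation}
We may assume that $G\neq0$. Let $v=1/u$ and $\delta=u\frac d{du}=-v\frac d{dv}$, and let $e=(G,\delta G,\ldots,\delta^{r-1}G)$.
\begin{itemize}
\item By Theorem \ref{CK} (2), we have $\delta^rG=\sum_{i<r}(V_i/V)\,\delta^iG$, where $V,V_i\in\Z[v]$ and $V(0)\neq0$, and the roots $\alpha_1,\ldots,\alpha_r$ of
\begin{equation*}
\chi(X)=X^r-\sum_{i<r}\frac{V_i(0)}{V(0)}X^i
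\end{equation*}
are rational. Let $d$ bound the degrees of $V$ and the $V_i$.
\item Let $D_j=\binom\delta j=\frac{u^j}{j!}\frac{d^j}{du^j}$. By induction, the coordinates of $D_lG$ with respect to $e$, for $l\leq j$, have the form $W/V^j$ with $W\in\Q[v]$ of degree at most $dj$.
\item From now on, $p$ is a prime that exceeds $r$ and does not divide $V(0)$, the content of $T$, or the denominator of any $\alpha_i$.
\item Let $O_p=\Z[u]_{(p)}=\Z[v]_{(p)}$. This is a discrete valuation ring with residue field $\F_p(u)$. Let $M_p$ be the $O_p$-span of $e$, and let $\Lambda_p(j)$ be the $O_p$-span of $D_0G,\ldots,D_jG$.
\end{itemize}
\end{Not}

The operators $D_j$ are determined by the substitution $h(u(1+t))=\sum_j(D_jh)t^j$. This formula shows that $D_j(gh)=\sum_{i\leq j}D_ig\cdot D_{j-i}h$, and that $D_j$ preserves both $O_p$ and the localization $\Z[[u]]_{(p)}$. It also shows that $D_j$ commutes with the reduction map $\Z[[u]]_{(p)}\to\F_p((u))$, which we denote by a bar. Lastly, $D_iD_l$ is a $\Z$-linear combination of $D_0,\ldots,D_{i+l}$, because $\binom Xi\binom Xl$ is an integer-valued polynomial.

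We divide the proof of Proposition \ref{Gprop} into three claims. The first selects the primes.\\

\noindent\textbf{Claim 1}: For infinitely many $p$, there is $j$ with $p\leq j\leq p^{3/2}$ such that $\Lambda_p(j)$ is stable under $D_1$ and $D_p$.
\begin{proof}
By the preceding remarks, $D_1$ and $D_p$ map $\Lambda_p(j)$ into $\Lambda_p(j+p)$. So, it suffices to find $j$ with $\Lambda_p(j+p)=\Lambda_p(j)$. Suppose that there is no such $j$ in the stated range for any large $p$.

Let $m$ be large, and let $m^{2/3}\leq p\leq m/4$. Theorem \ref{CK} (1) gives
\begin{equation*}
M_p\subseteq\Lambda_p(p)\subsetneq\Lambda_p(2p)\subsetneq\cdots\subsetneq\Lambda_p(\lfloor m/p\rfloor p)\subseteq q_m^{-1}M_p.
\end{equation*}
Comparing lengths, we get $r\operatorname{ord}_p(q_m)\geq\lfloor m/p\rfloor-1\geq m/(2p)$. By Mertens' theorem,
\begin{equation*}
r\log q_m\geq\frac m2\sum_{m^{2/3}\leq p\leq m/4}\frac{\log p}p=\frac m6\log m+O(m).
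\end{equation*}
This contradicts the bound $q_m\leq C^m$.
\end{proof}

Fix $p$ and $j$ as in Claim 1, and put $\Lambda=\Lambda_p(j)$. We now localize at $u=\infty$. Let $R=\Z[v]_{(p,v)}$, let $M_\infty$ be the $R[1/p]$-span of $e$, and let $\Lambda'=\Lambda\cap M_\infty$. Since $V$ is a unit of $R$, the module $M_\infty$ is stable under $\delta$, and so under every $D_i$. Thus, $\Lambda'$ contains $D_0G,\ldots,D_jG$ and is stable under $D_1$ and $D_p$.

Each $\overline{D_lG}$ is a polynomial of degree less than $p$, so reduction maps $\Lambda$ into $\F_p(u)$. By the degree of a rational function we mean the order of its pole at $u=\infty$.\\

\noindent\textbf{Claim 2}: The $R$-module $\Lambda'$ is free, $\Lambda'[1/p]=M_\infty$, and $\deg\bar x<p+drj$ for all $x\in\Lambda'$.
\begin{proof}
Let $M_R$ be the $R$-span of $e$. We have $O_p\cap R[1/p]=R$, and $M_p\subseteq\Lambda\subseteq p^{-h}M_p$ for some $h$. Hence, $M_R\subseteq\Lambda'\subseteq p^{-h}M_R$. In particular, $\Lambda'$ is finitely generated and $\Lambda'[1/p]=M_\infty$.

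Since $\Lambda'\cap p\Lambda=p\Lambda'$, the quotient $\Lambda'/p\Lambda'$ embeds in $\Lambda/p\Lambda$, which has dimension $r$ over $\F_p(v)$. So, $\Lambda'/p\Lambda'$ is free of rank at most $r$ over the discrete valuation ring $R/pR=\F_p[v]_{(v)}$. By Nakayama's lemma, $\Lambda'$ is generated by $r$ elements. They form an $R$-basis $e'$ of $\Lambda'$, which is also an $O_p$-basis of $\Lambda$.

Choose another $O_p$-basis $e''$ of $\Lambda$ from among $D_0G,\ldots,D_jG$. Let $\omega\in R$ be the determinant of $e''$ with respect to $e'$. Then $p$ does not divide $\omega$, and $\omega\Lambda'$ lies in the $R$-span of $e''$. The determinant of $e'$ with respect to $e$ is a unit of $R[1/p]$, so it is a power of $p$ times a unit of $R$. The determinant of $e''$ with respect to $e$ is $V^{-rj}$ times a polynomial in $\Q[v]$ of degree at most $drj$. It follows that $\omega$ is a unit of $R$ times a primitive polynomial in $\Z[v]$ of degree at most $drj$. Therefore, $\bar\omega$ vanishes to order at most $drj$ at $v=0$.

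For $x\in\Lambda'$, the function $\bar\omega\bar x$ is an $R/pR$-linear combination of polynomials in $u$ of degree less than $p$. So, it has degree less than $p$, and the claim follows.
\end{proof}

Assume that $\bar G\neq0$, and let $\mu$ be the largest degree of $\bar x$ for $x\in\Lambda'$. By Claim 2,
\begin{equation}\label{mubound}
0\leq\deg\bar G\leq\mu<(1+dr)p^{3/2}.
\end{equation}

\noindent\textbf{Claim 3}: We have $\mu\equiv\alpha_i$ mod $p^2$ for some $i$.
\begin{proof}
For $x\in\Lambda'$, let $\ell(x)\in\F_p$ be the coefficient of $u^\mu$ in the expansion of $\bar x$ at $\infty$. The map $\ell$ is $\Z_{(p)}$-linear and nonzero, and it vanishes on $v\Lambda'$. Moreover,
\begin{equation}\label{eigen}
\ell(D_1x)=\mu\,\ell(x)\quad\text{and}\quad\ell(D_px)=\binom\mu p\ell(x).
\end{equation}
Suppose that the claim is false. For each $i$, define
\begin{equation*}
\phi_i(X)=\begin{cases}X-\alpha_i&\text{if }\mu\not\equiv\alpha_i\bmod p,\\[2pt] \binom Xp-\binom{\alpha_i}p&\text{otherwise.}\end{cases}
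\end{equation*}
By Lucas' theorem, $\binom{\alpha+pt}p\equiv\binom\alpha p+t$ mod $p$ for $\alpha,t\in\Z_{(p)}$. So, in both cases $\phi_i(\mu)\not\equiv0$ mod $p$. Also, $\phi_i(\delta)$ preserves $\Lambda'$.

Let $\phi=\phi_1\cdots\phi_r$. Since $\phi_i(\alpha_i)=0$ for each $i$, the polynomial $\chi$ divides $\phi$ in $\Q[X]$. The operator $\delta$ acts on $M_\infty/vM_\infty\cong\Q^r$ by the companion matrix of $\chi$, so $\phi(\delta)$ acts on this quotient as zero. By the freeness in Claim 2,
\begin{equation*}
\phi(\delta)\Lambda'\subseteq\Lambda'\cap vM_\infty=v\Lambda'.
\end{equation*}
Hence, $\ell(\phi(\delta)x)=0$ for all $x\in\Lambda'$. But \eqref{eigen} gives $\ell(\phi(\delta)x)=\phi(\mu)\ell(x)$, which is not always zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Gprop}]
Write the number $\alpha_i$ from Claim 3 as $a/b$ in lowest terms. Then $p^2$ divides $b\mu-a$, while $b\mu-a=O(p^{3/2})$ by \eqref{mubound}. For large $p$, this forces $\mu=\alpha_i$. Thus, for infinitely many $p$, either $\bar G=0$ or $\deg\bar G\leq\max_i\alpha_i$. Each coefficient of $G$ of index greater than $\max_i\alpha_i$ is then divisible by infinitely many primes, and so is zero.
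\end{proof}

We can now finish the proof of the main theorem, whose first part we recall.

\begin{Main}[part (1)]
If $f$ is $(s,k)$-concordant and $\tau(f)<\theta_{s,k}$, then each of $f,f',\ldots,f^{(s-1)}$ agrees on $\N$ with a polynomial.
\end{Main}
\begin{proof}
Fix $\sigma<s$, and write $f^{(\sigma)}(z)=\sum_nb_n\binom zn$ for $z\in\N$. The series $A(x)=\sum_nf^{(\sigma)}(n)x^n$ has positive radius of convergence, and it is $D$-finite by Proposition \ref{holonomic}. The same is then true of
\begin{equation*}
G(u)=\sum_{n\geq0}b_nu^n=\frac1{1+u}A\Big(\frac u{1+u}\Big).
\end{equation*}
By Lemma \ref{binomial} (2), $L_k(n)$ divides $b_n$. Since $k\geq1$, each prime $p$ divides $b_n$ for all $n\geq p$. By Proposition \ref{Gprop}, only finitely many $b_n$ are nonzero.
\end{proof}

\section{Integer Matrices and the Size of the Critical Type}\label{matrices}

Although $\theta_{s,k}$ is defined implicitly, it is easy to compare with the constants of \cite{PZ1} and \cite{Pil}.

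\begin{Prop}\label{size}\mbox{}
\begin{enumerate}[(1)]
\item For every $k\geq1$, we have $\theta_{1,k}>\log(1+e^{H_k})$.
\item If $H_k\leq1.7s$, then $\theta_{s,k}<\pi s$. In particular, $\theta_{1,1}<\theta_{1,2}<\pi$.
\item As $k\to\infty$, we have $\theta_{1,k}=H_k+(\pi^2/6+o(1))/H_k$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The set $E_\rho$ lies in the disc $|x-1|\leq e^\rho-1$ and meets its boundary only at $e^\rho$. So, $c(\rho)<e^\rho-1$.

(2) The set $E_\pi$ contains the segment $[e^{-\pi},e^\pi]$. So, $c(\pi)\geq\frac12\sinh\pi>e^{1.7}$.

(3) For $\rho>\pi$, the outer boundary of $E_\rho$ is the curve $\log|x|=\sqrt{\rho^2-\varphi^2}$, where $\varphi=\arg x\in[-\pi,\pi]$. Let $h$ be the bounded harmonic function outside this curve with boundary values $\log|x|$. Then $h(\infty)=\log c(\rho)$. Let $h_0$ be the bounded harmonic function on $|x|>1$ with boundary values $\varphi^2$, so that $h_0(\infty)=\pi^2/3$.

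Put $\lambda=e^{-\rho+\pi^2/\rho}$. On the curve, $1\leq|\lambda x|\leq e^{\pi^2/\rho}$. By the uniform continuity of $h_0$, we have
\begin{equation*}
h(x)=\rho-\frac{h_0(\lambda x)+o(1)}{2\rho}
\end{equation*}
on the curve as $\rho\to\infty$. By the maximum principle, this also holds at $\infty$. Thus, $\log c(\rho)=\rho-(\pi^2/6+o(1))/\rho$, and (3) follows.
\end{proof}

Since $\log(1+e^{H_k})=H_k+O(1/k)$, the earlier bound falls short of the true one by about $\pi^2/(6\log k)$. In the other direction, if $k$ is fixed and $s\to\infty$, then $\theta_{s,k}/s$ tends to the solution of $c(\rho)=1$, which is Pisot's constant $0.843\ldots$.

Theorem \ref{main} also gives a sharp version of P\'olya's theorem for matrices.

\begin{Cor}\label{matrixcor}
Let $n\geq2$, and let $\mathcal S_n$ be the set of matrices in $M_n(\Z)$ whose eigenvalues are distinct elements of $\N$.
\begin{enumerate}[(1)]
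\item If $f$ is entire, $f(\mathcal S_n)\subseteq M_n(\Z)$, and $\tau(f)<\theta_{1,n-1}$, then $f$ agrees on $\mathcal S_n$ with a polynomial. No larger constant has this property.
\item If $n=2$ or $n=3$, then such an $f$ is itself a polynomial, and uncountably many transcendental entire functions of type exactly $\theta_{1,n-1}$ map $\mathcal S_n$ into $M_n(\Z)$.
\end{enumerate}
\end{Cor}
\begin{proof}
For $A\in\mathcal S_n$, the matrix $f(A)$ depends only on the values of $f$ at the eigenvalues of $A$. If $f$ is $(1,n-1)$-concordant, then $f(A)=P(A)$ for some $P\in\Z[z]$, and so $f(A)\in M_n(\Z)$. Conversely, let $A$ have distinct diagonal entries $z_1,\ldots,z_n\in\N$, entries $1$ just above the diagonal, and zeros elsewhere. The first row of $f(A)$ consists of the divided differences $f[z_1,\ldots,z_j]$ for $1\leq j\leq n$. So, $f(\mathcal S_n)\subseteq M_n(\Z)$ if and only if $f$ is $(1,n-1)$-concordant.

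Only countably many polynomials are integer-valued on $\N$. Part (1) therefore follows from Theorem \ref{main}. For part (2), use in addition Remark \ref{Carlson} and Proposition \ref{size} (2).
\end{proof}

Matrices with repeated eigenvalues impose conditions on the derivatives of $f$, and the order of concordance drops by one with each derivative. Theorem \ref{main} treats only the case of equal orders, so we close with the following problem.

\begin{Ques}
What is the critical type for entire functions that take integer values on all matrices in $M_n(\Z)$ with eigenvalues in $\N$, distinct or not? By Corollary \ref{matrixcor}, it is at least $\theta_{1,n-1}$.
\end{Ques}

\end{document}
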